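\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{remark}{Remark}

\title{Sharp rate and shape of an accelerating invasion\\ with a dispersal--mortality trade-off}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the non-local cane toads equation in which motility carries a mortality cost. When this cost is unbounded and sublinear, the invasion accelerates, and the position of the front was known only up to multiplicative constants. We determine its exact asymptotics in every space dimension. The formula couples a principal eigenvalue with a stationary Hamilton--Jacobi equation in the trait variable. Under a mild additional condition, satisfied by power and logarithmic costs, we prove that the front converges to an explicit logistic profile. The population then settles at the mutation--selection equilibrium in all but a vanishing fraction of its range, and it spreads strictly more slowly than the solution of the linearized equation.
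\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The model and motivations}

During an invasion, the most mobile individuals reach empty territory first and reproduce there. This spatial sorting can make the front accelerate. Mobility usually has a cost, however, and we ask what remains of the acceleration once this cost is paid. We consider the model of Bouin, Chan, Henderson and Kim \cite{BCHK}:
\begin{equation}\label{E}\tag{E}
\left\lbrace
\begin{aligned}
&\partial_t n=\theta\Delta_x n+\partial_{\theta\theta}n+\big(1-m(\theta)-\rho\big)n &&\text{in } (0,\infty)\times\R^d\times(1,\infty),\\
&\rho(t,x)=\int_1^\infty n(t,x,\theta)\,d\theta,\\
&\partial_\theta n(t,x,1)=0,\qquad n(0,\cdot,\cdot)=n_0.
\end{aligned}
\right.
\end{equation}
Here $n(t,x,\theta)$ is the density of individuals with motility $\theta$ at position $x$. Diffusion in $\theta$ represents mutations, and $m(\theta)$ is the additional mortality due to motility. All individuals at a given position compete through their total density $\rho$. Because of this last term, \eqref{E} has no comparison principle.

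Three questions guide this work. Does the front have a precise rate of acceleration? Does the linearized equation predict it? What does the population look like at the front and behind it?

\subsection{The state of the art}

The model with $m\equiv0$ was proposed in \cite{BCMV,BCMetal}. For bounded traits, travelling waves, the spreading speed and the logarithmic delay were obtained in \cite{BC,Turanova,BHRlog}. For unbounded traits, acceleration of order $t^{3/2}$ was established in \cite{BMR,BHR}. Calvez, Henderson, Mirrahimi, Turanova and Dumont \cite{CHMTD} showed, in a weak sense, that non-local competition lowers the prefactor. They remarked that they knew no other problem of Fisher--KPP type in which saturation slows the front at leading order.

The closest work is \cite{BCHK}, which treats unbounded costs $m$. A surviving population spreads linearly if $m$ grows at least linearly. If $m(\theta)/\theta\to0$, its front lies between two constant multiples of $\eta(t)^{3/2}$, where $\int_1^{\eta(t)}\sqrt m=t$. For $m\sim\theta^p$ this is the order $t^{3/(2+p)}$. The two constants do not match. To our knowledge, neither the existence of a sharp rate nor a limit shape has been established since.

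Convergence behind the front is known when the spatial diffusion does not depend on the trait \cite{BJS}. For finitely many species with different diffusivities and no mutation, an entropy method was recently developed in \cite{SX}. Neither setting contains \eqref{E}. Scalar equations with fat-tailed dispersal kernels also accelerate, with logistic dynamics at the front \cite{Garnier,BGHP}. They are a useful guide, but their analysis rests on the comparison principle.

A related reduction appears in the work of L\'eculier and Mirrahimi \cite{LM} on equilibria in patchy habitats. They freeze the trait, compute the principal eigenvalue of the spatial operator, and use it as the right-hand side of an eikonal equation in the trait. A Harnack inequality and a bound on the logarithmic gradient make this reduction rigorous. A similar eikonal equation arises here for the spatial tails of an invasion.

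\subsection{The assumptions and the notations}

We assume that $m\in C^1([1,\infty))$ is nonnegative and nondecreasing, and that
\begin{equation}\label{H1}\tag{H1}
m(\theta)\to\infty,\qquad m(\theta)/\theta\to0,\qquad m(\theta)/\theta\ \text{ is nonincreasing for large }\theta .
\end{equation}
In particular $0\le m'\le m/\theta$ for large $\theta$. The Neumann operator $\partial_{\theta\theta}+1-m$ has simple discrete spectrum in $L^2(1,\infty)$. Let $(\gamma,Q)$ be its principal eigenpair:
\[
Q''+(1-m)Q=\gamma Q,\qquad Q'(1)=0,\qquad Q>0,\qquad \int_1^\infty Q=1 .
\]
Since $m$ is nondecreasing, comparison with decaying exponentials gives
\begin{equation}\label{q}
q:=-Q'/Q\ge\sqrt{m-1}\quad\text{for large }\theta,\qquad\text{hence}\quad Q\le Ce^{-\theta}.
\end{equation}
We assume that the population can grow and is initially localized:
\begin{gather}
\gamma>0,\label{H2}\tag{H2}\\
n_0\ge0\ \text{ is continuous, compactly supported and not identically zero.}\label{H3}\tag{H3}
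\end{gather}
A standard fixed point argument gives a unique classical solution of \eqref{E} for which $n/Q$ is bounded on bounded time intervals. It satisfies $0<n\le Ce^{\gamma t}Q$ for $t>0$.

To describe the shape of the front we also assume that
\begin{equation}\label{H4}\tag{H4}
m(\theta)/\theta^p\ \text{ is nonincreasing for large $\theta$, for some }p\in(0,1).
\end{equation}
The costs $\mu(\theta^{p}-1)$ with $0<p<1$ and $\mu\log\theta$ satisfy \eqref{H1} and \eqref{H4}. They satisfy \eqref{H2} when $\mu>0$ is small enough.

Finally we define
\begin{equation}\label{defD}
S(k)=\int_1^\infty\big(m(\theta)-k^2\theta\big)_+^{1/2}\,d\theta,\qquad
\D(r)=\inf_{k>0}\big\{kr+2S(k)\big\},\qquad \X(t)=\D^{-1}(\gamma t).
\end{equation}
By Lemma \ref{lemD} below, $\D$ is an increasing bijection of $[0,\infty)$ and $\X(t)/t\to\infty$.

\subsection{The results and the strategy}

Our first result locates the front.

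\begin{theorem}\label{thmrate}
Assume \eqref{H1}--\eqref{H3}. There is $c>0$ such that, for every $\e\in(0,1)$,
\[
\lim_{t\to\infty}\ \sup_{|x|\ge(1+\e)\X(t)}\rho(t,x)=0
\qquad\text{and}\qquad
\liminf_{t\to\infty}\ \inf_{|x|\le(1-\e)\X(t)}\rho(t,x)\ge c .
\]
\end{theorem}

The second result gives its shape. We introduce the arrival time and the logistic curve
\[
\tau(x)=\inf\{t\ge0:\ \rho(t,x)\ge\gamma/2\},\qquad N(t)=\frac{\gamma}{1+e^{-\gamma t}} .
\]

\begin{theorem}\label{thmshape}
Assume \eqref{H1}--\eqref{H4}. Then $\tau(x)\sim\D(|x|)/\gamma$ as $|x|\to\infty$, and there is $c_0>0$ such that
\[
\lim_{t\to\infty}\ \sup_{|x|\ge c_0t,\ \theta\ge1}\big|n(t,x,\theta)-N\big(t-\tau(x)\big)Q(\theta)\big|=0 .
\]
In particular, $n\to\gamma Q$ uniformly on $c_0t\le|x|\le(1-\e)\X(t)$, for every $\e>0$.
\end{theorem}

The ball $|x|\le c_0t$ is a vanishing fraction of the invaded region. Inside it we prove that $\rho$ stays between two positive constants, but we do not prove convergence.

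The formula \eqref{defD} has the following heuristic explanation. On a profile that decays in space at rate $k$, with the trait frozen, the operator $-\theta\Delta_x+m(\theta)$ has the eigenvalue $m(\theta)-k^2\theta$. As in \cite{LM}, the Hopf--Cole ansatz $n=e^{-kx_1-U(\theta)}$ then leads, up to bounded terms, to
\begin{equation}\label{HJ}
|U'(\theta)|^2=m(\theta)-k^2\theta .
\end{equation}
A lineage pays $S(k)$ to climb to the turning point of \eqref{HJ}, $kr$ to cover the distance $r$, and $S(k)$ to come down again. Thus $\D$ is a distance of Agmon type \cite{Agmon}. The trip takes a time $o(\D(r))$, so competition is negligible during it. The lineage then grows at rate $\gamma$ until it reaches a size of order one, at time $\D(r)/\gamma$.

For Theorem \ref{thmshape}, we show that each distant site is founded by one early trip. This is analogous to the principle of a single large jump for random walks \cite{Nagaev}. The trip smooths the density over a very long scale, so that the front is locally flat. We then prove that $\gamma Q$ is stable under small bounded perturbations, for every admissible cost $m$.

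Both proofs rely on the following estimates.

\begin{theorem}\label{thmreg}
Assume \eqref{H1}--\eqref{H3}.
\begin{enumerate}
\item $\mathrm{[Uniform\ bound]}$ There is $M$ such that $n\le Me^{-\theta}$. In particular $\rho\le M$.
\item $\mathrm{[Harnack\ inequality]}$ For every $R\ge1$ there is $C_R$ such that
\begin{equation}\label{har1}
n(t,x,\theta)\le C_R\,n(t',x',\theta')
\end{equation}
whenever $t\ge1$, $1\le t'-t\le R$, $|x-x'|\le R$ and $\theta,\theta'\le R$. Moreover, for $t\ge1$,
\begin{equation}\label{har2}
\rho(t,x)\le C\exp\Big(-c\sqrt{\log_+\big(1/n(t+1,x,1)\big)}\Big).
\end{equation}
\item $\mathrm{[Growth]}$ For every $\e\in(0,\gamma)$ there is $c_\e>0$ such that, if $t_1\ge1$ and $t_2\ge t_1+1$,
\begin{equation}\label{growth}
n(t_2,x,1)\ge c_\e\min\big\{1,\ e^{(\gamma-\e)(t_2-t_1)}n(t_1,x,1)\big\}.
\end{equation}
\end{enumerate}
\end{theorem}

Uniform bounds for this type of equation go back to \cite{HR,Turanova,BCHK}. The third item follows an argument familiar for non-local Fisher--KPP equations \cite{HR}. We include the proofs because we need these precise forms.

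\subsection{Outline of the paper}

Section \ref{secqual} gives the explicit rate for power costs and compares it with the linearized equation. Theorem \ref{thmreg} is proved in Section \ref{secreg}, and Theorem \ref{thmrate} in Section \ref{secrate}. Sections \ref{secfront} and \ref{secback} prove Theorem \ref{thmshape}, first at the front and then behind it. Two linear estimates are proved in the appendices. The letters $c,C$ denote positive constants whose values may vary.

\section{Qualitative properties of the front}\label{secqual}

\begin{lemma}\label{lemD}
Under \eqref{H1}, the function $\D$ is concave, Lipschitz and increasing, with $\D(0)=0$ and $\D(r)=o(r)$ at infinity. For $\lambda\ge1$ and $r\ge0$,
\begin{equation}\label{Dlow}
\D(\lambda r)\ge\lambda^{2/3}\D(r).
\end{equation}
If \eqref{H4} also holds and $b=(2+p)/3<1$, then
\begin{equation}\label{Dup}
\D(\lambda r)\le\lambda^{b}\big(\D(r)+C\big).
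\end{equation}
\end{lemma}

\begin{proof}
The function $S$ is finite, vanishes for large $k$, and satisfies $S(k)\ge ck^{-2}$ for small $k$. Hence $\D$ is concave, positive on $(0,\infty)$, at most $Cr$, and $o(r)$.

Since $m$ is nondecreasing, the substitution $\theta\mapsto\lambda\theta$ gives $S(\lambda^{-1/2}k)\ge\lambda S(k)$. Thus $\D(\lambda^{3/2}r)\ge\lambda\D(r)$. This is \eqref{Dlow}, and it shows that $\D$ is increasing and unbounded.

Under \eqref{H4} there is $\theta_*$ such that $m(\lambda\theta)\le\lambda^pm(\max\{\theta,\theta_*\})$. The same substitution gives $S(\lambda^{(p-1)/2}k)\le\lambda^{1+p/2}(S(k)+C)$, and \eqref{Dup} follows.
\end{proof}

\subsection{The rate for a power cost}

\begin{corollary}
Assume \eqref{H1}--\eqref{H3} and $m(\theta)\sim\mu\theta^p$, with $\mu>0$ and $0<p<1$. Then the front in Theorem \ref{thmrate} satisfies
\[
\X(t)\sim\left[\frac{2(2+p)}{(1-p)^2}\,B\Big(\frac{2+p}{2-2p},\frac32\Big)\right]^{-\frac{1-p}{2+p}}
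\left(\frac{(2+p)\,\gamma t}{3\sqrt\mu}\right)^{\frac3{2+p}},
\]
where $B$ is Euler's Beta function.
\end{corollary}

\begin{proof}
Put $a=(2+p)/(1-p)$. Rescaling $\theta$ by $(\mu/k^2)^{1/(1-p)}$ and using dominated convergence, we find as $k\to0$
\[
S(k)\sim\sigma k^{-a},\qquad \sigma=\frac{\mu^{3/(2-2p)}}{1-p}\,B\Big(\frac a2,\frac32\Big).
\]
Minimizing in $k$ gives $\D(r)\sim\frac{a+1}{a}(2a\sigma)^{1/(a+1)}r^{a/(a+1)}$. It remains to invert this relation.
\end{proof}

\subsection{Competition slows the front at leading order}

Let $\bar n$ solve \eqref{E} with the term $\rho n$ removed, and set $\bar\rho=\int_1^\infty\bar n\,d\theta$.

\begin{proposition}\label{proplin}
Assume \eqref{H1}--\eqref{H4} and let $1\le\lambda<2^{(1-p)/(2+p)}$. Then
\[
\inf_{|x|\le\lambda\X(t)}\bar\rho(t,x)\to\infty\qquad\text{as }t\to\infty.
\]
\end{proposition}

The proof is given in Section \ref{subjump}. Without competition, the source at the origin grows exponentially, and it can fill distant sites with individuals that never return to low traits. With competition, such individuals are rare by Theorem \ref{thmreg}. A lineage must then pay for the descent before it can establish itself.

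\section{Regularity results}\label{secreg}

We prove Theorem \ref{thmreg}. The local maximum principle and the parabolic Harnack inequality \cite{Lieberman} are used up to $\theta=1$ by even reflection.

\subsection{The uniform bound}

Let $M_T=\sup_{t\le T,\,x,\,\theta}e^\theta n$, which is finite by \eqref{q}. Choose $\theta_0$ such that $m(\theta_0)\ge2$ and $n_0$ vanishes for $\theta\ge\theta_0$. On $\{\theta\ge\theta_0\}$ the function $e^{-\theta}$ is a supersolution. Hence $M_T\le e^{\theta_0}\sup_{t\le T,\,\theta\le\theta_0}n$.

Let $\chi$ be the probability density proportional to $\exp(-\sqrt{1+|x-x_0|^2})$, and set $y(t)=\int\chi\rho\,dx$. Since $|\Delta\chi|\le C\chi$ and $\int\theta n\,d\theta\le CM_T$, Jensen's inequality gives
\[
y'\le CM_T+y-y^2\qquad\text{on }(0,T).
\]
Thus $y\le C(1+\sqrt{M_T})$, uniformly in $x_0$. We apply the local maximum principle to $\partial_tn\le\theta\Delta n+\partial_{\theta\theta}n+n$ on $\{\theta\le\theta_0+1\}$, and obtain $M_T\le C(1+\sqrt{M_T})$. Therefore $M_T$ is bounded independently of $T$. \qed

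\medskip
We call a solution \emph{admissible} if $0\le n\le Me^{-\theta}$. By parabolic estimates, translates of admissible solutions in $(t,x)$ have subsequences that converge to admissible solutions, locally uniformly in $(t,x)$ and uniformly in $\theta$. The total densities converge as well. Admissible solutions of the Cauchy problem are unique, by Gronwall's lemma in the norm $\sup e^\theta|\cdot|$.

\subsection{A Harnack inequality}

Since $\rho$ is bounded, \eqref{har1} is the parabolic Harnack inequality. To track the dependence on $\theta$, join $(t,x,\theta)$ to $(t+1,x,1)$ by a segment, and cut it into $\lceil\theta^2\rceil$ equal steps. Around a step centred at the trait $\theta_c$, rescale time by $\theta^2$, the trait by $\theta$, and space by $\theta/\sqrt{\theta_c}$. The rescaled equation is uniformly parabolic. Its potential is bounded, because $m(\theta)\le C\theta$. Applying the Harnack inequality at each step, we get
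\[
n(t,x,\theta)\le e^{C\theta^2}n(t+1,x,1).
\]
Hence $\rho(t,x)\le Re^{CR^2}n(t+1,x,1)+Me^{-R}$ for all $R\ge1$. Taking for $R$ a small multiple of $\sqrt{\log_+(1/n(t+1,x,1))}$ proves \eqref{har2}. \qed

\subsection{The growth estimate}

Consider $\theta\Delta+\partial_{\theta\theta}+1-m$ on $B(x,R)\times(1,R)$, with the Neumann condition at $\theta=1$ and Dirichlet conditions elsewhere. By the Rayleigh formula, its principal eigenvalue exceeds $\gamma-\e/2$ for large $R$. Fix such an $R$. By \eqref{har1} and the uniform bound, there is $\delta>0$ such that $n(t+1,x,1)\le\delta$ implies $\rho(t,\cdot)\le\e/2$ on $B(x,R)$.

Let $t'$ be the last time in $[t_1,t_2-1]$ at which $n(\cdot,x,1)\ge\delta$, and let $t'=t_1$ if there is none. It suffices to show that
\[
n(t_2,x,1)\ge c\,e^{(\gamma-\e)(t_2-t')}n(t',x,1).
\]
If $t_2-t'\le3$, this follows from \eqref{har1}. Otherwise $\rho\le\e/2$ on $[t'+1,t_2-2]\times B(x,R)$. We use \eqref{har1} from $t'$ to $t'+1$, compare with the principal eigenfunction until $t_2-2$, and use \eqref{har1} once more. \qed

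\begin{remark}
The inequality \eqref{har1} holds for positive solutions of the linear equation in which $\rho$ is replaced by any function with values in $[0,M]$. If this function vanishes after time $t_1$, then \eqref{growth} holds without the minimum with $1$.
\end{remark}

\section{The position of the front}\label{secrate}

\subsection{A representation formula and an upper bound}

The function $v=n/Q$ solves
\[
\partial_tv=\theta\Delta v+\mathcal Lv+(\gamma-\rho)v,\qquad \mathcal L=\partial_{\theta\theta}-2q\,\partial_\theta .
\]
Let $\Theta$ be the diffusion generated by $\mathcal L$, reflected at $1$. Let $W$ be an independent Brownian motion in $\R^d$ with generator $\Delta$, and let $G(j,\cdot)$ be the density of $W(j)$. We set
\[
J_s=\int_0^s\Theta_{s'}\,ds',\qquad Y_s=x+W(J_s),\qquad L_s=\sup_{s'\le s}|Y_{s'}-x| .
\]
For every stopping time $\sigma\le t$, the Feynman--Kac formula reads
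\begin{equation}\label{FK}
v(t,x,\theta)=\E_{x,\theta}\Big[e^{\gamma\sigma-\int_0^\sigma\rho(t-s,Y_s)\,ds}\,v(t-\sigma,Y_\sigma,\Theta_\sigma)\Big].
\end{equation}
Given a level $\theta_1$, we write $s^+=\inf\{s'\ge s:\ \Theta_{s'}\le\theta_1\}$. The next lemma is the rigorous form of \eqref{HJ}. It is proved in Appendix A.

\begin{lemma}\label{lemtail}
Let $\e\in(0,1)$ and $A>0$. For every sufficiently large $\theta_1$ there is $C$ such that, for all $\theta\le\theta_1$ and $s,r\ge0$,
\[
\E_\theta\, e^{A(s^+-s)}\le C,\qquad \PP_\theta(L_{s^+}\ge r)\le Ce^{\e s-(1-\e)\D(r)} .
\]
\end{lemma}

Take $\sigma=t$ in \eqref{FK} and recall that $n_0$ has compact support. For any $\e>0$ and $\theta_1$ we obtain
\begin{equation}\label{upper}
v(t,x,\theta)\le C_{\e,\theta_1}\,e^{(\gamma+\e)t-(1-\e)\D(|x|)}\qquad\text{for }\theta\le\theta_1 .
\end{equation}
This uses only the sign of $\rho$.

\subsection{A lower bound}\label{subjump}

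\begin{lemma}\label{lemjump}
There are times $s(r)\ge1$, with $s(r)=o(\D(r))$, such that
\[
n\big(s(|x|),x,1\big)\ge e^{-(1+o(1))\D(|x|)}\qquad\text{as }|x|\to\infty .
\]
\end{lemma}

\begin{proof}
Let $r=|x|$, and choose $k$ with $kr+2S(k)\le\D(r)+1$. Then $k\to0$. Also $k^{-2}\le Cr$, since $S(k)\ge ck^{-2}$. Fix $\theta_0>1$ beyond which $m/\theta$ is nonincreasing. Let $R$ be the largest root of $m(\theta)=k^2\theta$, and put $g=(m-k^2\theta)^{1/2}$ on $[\theta_0,R]$.

We define a path $\vartheta$ on an interval $[0,s]$. It starts at $\theta_0$, rises with speed $2(g+1)$, and stays at $R$ if it reaches $R$. Once $\int\vartheta$ equals $r/(4k)$, it retraces its steps. Thus $j:=\int_0^s\vartheta=r/(2k)$. Along the path we have $\dot\vartheta^2/4+g^2\le g|\dot\vartheta|+1$. Hence
\begin{equation}\label{action}
\int_0^s\Big(\frac{\dot\vartheta^2}4+m(\vartheta)\Big)+\frac{r^2}{4j}\le2S(k)+k^2j+\frac{r^2}{4j}+s\le\D(r)+1+s .
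\end{equation}
For fixed $A$ and large $r$, the path spends a time at most $A$ below the level $A$. By \eqref{action}, it spends a time at most $(\D(r)+1+s)/m(A)$ above it. Since $A$ is arbitrary, $s=o(\D(r))$.

We now use the Feynman--Kac formula for $n$ itself. The trait is then a reflected Brownian motion $\Theta^0$ with generator $\partial_{\theta\theta}$, which we start at $\theta_0+1$. By the Cameron--Martin formula and Jensen's inequality, the tube $\{|\Theta^0-\vartheta-1|\le1\text{ on }[0,s]\}$ has probability at least
\[
c\exp\Big(-\int_0^s\dot\vartheta^2/4-Cs\Big).
\]
In this tube $m(\Theta^0)\le m(\vartheta)+C$ and $j\le\int_0^s\Theta^0\le3j$. Given $\Theta^0$, the spatial path therefore ends in $B(0,1)$ with probability at least $cj^{-d/2}e^{-(r+1)^2/4j}$.

Finally, $\rho\le M$, and $n(1,\cdot)\ge c$ on $B(0,1)\times[\theta_0,\theta_0+2]$. Combining these bounds with \eqref{action} gives
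\[
n(1+s,x,\theta_0+1)\ge c\,e^{-\D(r)-Cs-C\log r}.
\]
By \eqref{Dlow}, $\log r=o(\D(r))$. We conclude by \eqref{har1}, with $s(r)=s+2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proplin}]
By the remark in Section \ref{secreg}, $\bar n(t,\cdot)\ge e^{(\gamma-o(1))t}$ on compact sets. For large $r=|x|$, take the path $\vartheta$ built for the distance $2r$, and keep only its descending half. For this half and the distance $r$, the left-hand side of \eqref{action} is at most $(\frac12+o(1))\D(2r)$.

We repeat the preceding argument with tubes of half-width $1/2$, starting at the traits $\theta\in\vartheta(s/2)+[1/2,3/2]$. After integration in $\theta$, this gives for $r\le\lambda\X(t)$
\[
\bar\rho(t,x)\ge\exp\big(\gamma t-\tfrac12\D(2r)-o(t)\big).
\]
By \eqref{Dup}, $\frac12\D(2r)\le\frac12(2\lambda)^b(\gamma t+C)$. Our assumption on $\lambda$ says that $(2\lambda)^b<2$.
\end{proof}

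\subsection{Proof of Theorem \ref{thmrate}}

If $|x|\ge(1+\e)\X(t)$, then $\D(|x|)\ge(1+\e)^{2/3}\gamma t$ by \eqref{Dlow}. By \eqref{upper}, $n(t+1,x,1)$ is exponentially small, and \eqref{har2} gives the first assertion.

If $|x|\le(1-\e)\X(t)$, then $\D(|x|)\le(1-\e)^{2/3}\gamma t$. By Lemma \ref{lemjump} and \eqref{growth}, there are $\e',c'>0$, depending on $\e$, such that $n((1-\e')t,x,1)\ge c'$ for large $t$. For bounded $x$, we use the positivity of $n(1,\cdot)$ in place of the lemma.

Now apply \eqref{growth} between $(1-\e')t$ and $t-1$, with the fixed loss $\gamma/2$. For large $t$ it gives $n(t-1,x,1)\ge c_{\gamma/2}$, a constant independent of $\e$. The second assertion follows from \eqref{har1}. \qed

\section{Convergence to the logistic profile}\label{secfront}

From now on we also assume \eqref{H4}. The aim of this section is the following result.

\begin{proposition}\label{propfront}
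As $|x|\to\infty$, we have $\tau(x)\sim\D(|x|)/\gamma$ and
\[
n(\tau(x)+t,x+y,\theta)\to N(t)Q(\theta),\qquad \tau(x+y)-\tau(x)\to0,
\]
locally uniformly in $(t,y)$ and uniformly in $\theta$. Moreover,
\[
\lim_{L\to\infty}\ \limsup_{|x|\to\infty}\ \sup_{t\le\tau(x)-L,\ \theta\ge1}n(t,x,\theta)=0 .
\]
\end{proposition}

Throughout the section,
\[
r=|x|,\qquad T=\D(r)/\gamma,\qquad k=T/r,\qquad \Omega_a=B(x,ar).
\]
Limits are taken as $r\to\infty$, so that $T\to\infty$ and $k\to0$. Unless stated otherwise, $\theta$ ranges over an arbitrary fixed bounded set.

We compare $v$ with the solution $w$ of the linear problem
\[
\partial_tw=\theta\Delta w+\mathcal Lw+(\gamma-\tilde\rho)w,\qquad w(0)=v(0),\qquad
\tilde\rho(t,z)=\rho(t,z)\,\mathbf 1_{\{t\le T/4,\ |z|\le r/2\}},
\]
with the Neumann condition. Thus $w$ feels competition only at early times and far from $x$.

By concavity, $\D(r/2)\ge\gamma T/2$. Hence \eqref{upper} and \eqref{har2} give $\rho\le Ce^{-c\sqrt T}$ for $1\le t\le T/4$ and $|z|\ge r/2$. For $t\le1$ and $|z|\ge r/2$, $\rho$ tends to zero uniformly, since $n\le\bar n$. Therefore, for all $\theta\ge1$,
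\begin{equation}\label{wv}
v\le w\le Ce^{\gamma t}\ \text{ for all }t,\qquad w\le(1+o(1))\,v\ \text{ for }t\le T/4 .
\end{equation}

The bound \eqref{upper} also holds for $w$. For a matching lower bound, use Lemma \ref{lemjump} and \eqref{growth} until time $T/4$, and the remark in Section \ref{secreg} afterwards. We obtain
\begin{equation}\label{wlog}
w(t,z,\theta)=e^{\gamma t-\D(|z|)+o(T)}\ge e^{-\gamma T}\qquad\text{for } T/3\le t\le2T,\ z\in\Omega_{1/8}.
\end{equation}

We write \eqref{FK} for $w$ as $w(t,z,\theta)=\E_{z,\theta}\mathcal W$, where
\[
\mathcal W=v(0,Y_t,\Theta_t)\exp\int_0^t\big(\gamma-\tilde\rho(t-s,Y_s)\big)\,ds\le Ce^{\gamma t}.
\]
The \emph{contribution} of an event $B$ is $\E[\mathcal W;B]$. If $B$ is determined at a stopping time $\sigma\le t$, its contribution is at most $\E[e^{\gamma\sigma}w(t-\sigma,Y_\sigma,\Theta_\sigma);B]$.

We always apply Lemma \ref{lemtail} with $A=40\gamma$. Then, for $t\le2T$ and any $s$,
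\begin{equation}\label{long}
\text{the event }\{s^+>s+T/8\}\text{ contributes at most }Ce^{-3\gamma T}.
\end{equation}

\subsection{Late arrivals are negligible}

\begin{lemma}\label{lemlate}
Let $\eta\in(0,1)$. There is $c>0$ such that, for large $r$, $T/3\le t\le2T$ and $z\in\Omega_{1/8}$, the event $\{L_{t-T/4}\ge\eta r\}$ contributes at most $e^{-cT}w(t,z,\theta)$.
\end{lemma}

\begin{proof}
Let $\sigma=(t-T/4)^+$ be the return time of Lemma \ref{lemtail}, for a small $\e$ chosen below. By \eqref{long} and \eqref{wlog}, we may restrict to the event $t-\sigma\in[T/8,T/4]$.

On this event, $w(t-\sigma,Y_\sigma,\Theta_\sigma)\le C$ by \eqref{wv} and Theorem \ref{thmreg}. The same quantity also obeys \eqref{upper}, with $|Y_\sigma|\ge|z|-L_\sigma$. We split according to the integer part $\ell$ of $L_\sigma$ and use Lemma \ref{lemtail}. The contribution is then at most
\[
Ce^{\gamma t+3\e T}\sum_{\ell\ge\eta r-1}e^{-(1-\e)H(\ell)},\qquad
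H(\ell)=\D(\ell)+\max\big\{\gamma T/8,\ \D((|z|-\ell)_+)\big\}.
\]

Put $a=\min\{\ell/|z|,1\}\in[\eta/2,1]$. By concavity, $\D(|z|)\le9\gamma T/8$. Together with \eqref{Dup}, this gives
\[
H(\ell)\ge\big(a^b+\max\{1/9,(1-a)^b\}\big)\D(|z|)-C\ge(1+c_\eta)\D(|z|)-C,
\]
where $c_\eta>0$ because $b<1$. Since $\sum_\ell e^{-\e\D(\ell)}$ converges, the contribution is at most
\[
C\exp\big(\gamma t+3\e T-(1-2\e)(1+c_\eta)\D(|z|)\big).
\]
We choose $\e$ small in terms of $c_\eta$, and compare with \eqref{wlog}.
\end{proof}

\subsection{A Lipschitz estimate on the logarithm}

\begin{lemma}\label{lemflat}
There is $C_0$, independent of the bound on $\theta$, such that for $T/3\le t\le2T$ and $z,z'\in\Omega_{1/8}$,
\[
w(t,z',\theta)\le(1+o(1))\,e^{C_0k|z-z'|}\,w(t,z,\theta).
\]
\end{lemma}

\begin{proof}
We approximate $w$ by a mixture of wide Gaussians. Let $s=t-T/4$ and $j=\eta_0r^2/T$, where $\eta_0>0$ is small. Define $\varsigma>s$ by $J_\varsigma=J_s+j$. This stopping time depends on $\Theta$ only. Set
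\[
\bar w(z)=\E_{z,\theta}\big[e^{\gamma\varsigma}w(t-\varsigma,Y_\varsigma,\Theta_\varsigma);\ \varsigma\le t,\ Y_\varsigma\in\Omega_{3/8}\big].
\]

Let $F$ be the event that $|Y_{s'}-Y_s|\le r/16$ for all $s'\in[s,\varsigma]$. Then $\PP(F^c)\le Ce^{-cT/\eta_0}$. We fix $\eta_0$ so small that $F^c$ contributes at most $e^{-2\gamma T}$ to $w$ and to $\bar w$.

On $F\cap\{\varsigma\le t,\ Y_\varsigma\in\Omega_{3/8}\}$, the path stays in $\Omega_{1/2}$ during $[s,\varsigma]$. It therefore meets no killing before $\varsigma$, and this event contributes equally to $w$ and $\bar w$.

On $F\cap\{L_s<r/8\}$, the path stays in $\Omega_{3/8}$ until $\varsigma$. If in addition $\varsigma>t$, then $\mathcal W=0$, because $n_0$ vanishes on $\Omega_{3/8}$. Hence every other part of $F$ that contributes to $w$ lies in $\{L_s\ge r/8\}$. By Lemma \ref{lemlate} and \eqref{wlog},
\[
\bar w(z)=(1+o(1))\,w(t,z,\theta)\qquad\text{uniformly for }z\in\Omega_{1/8}.
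\]

Given $\Theta$, the variable $Y_\varsigma-z$ has density $G(J_s+j,\cdot)$. Hence $\bar w=G(j,\cdot)*\Psi$ for some function $0\le\Psi\le\bar M:=Ce^{2\gamma T}$. Such a function satisfies Hamilton's inequality \cite{Hamilton}:
\[
j\,|\nabla\log\bar w|^2\le\log(\bar M/\bar w).
\]
Indeed, for every $\xi\in\R^d$, Jensen's inequality gives
\[
\bar Me^{j|\xi|^2}\ge\int G(j,y)e^{\xi\cdot y}\Psi(z+y)\,dy\ge\bar w(z)\,e^{2j\xi\cdot\nabla\log\bar w(z)},
\]
and we take $\xi=\nabla\log\bar w(z)$. By \eqref{wlog}, we conclude that $|\nabla\log\bar w|^2\le4\gamma T/j=4\gamma k^2/\eta_0$ on $\Omega_{1/8}$.
\end{proof}

Let $t^*$ be the first time after $T/3$ at which $w(t^*,x,1)=1$. By \eqref{wlog}, $t^*=T+o(T)$. Lemma \ref{lemflat} and the remark in Section \ref{secreg} give, for $T/3\le t\le t^*-1$ and $z\in\Omega_{1/8}$,
\begin{equation}\label{back}
w(t,z,\theta)\le C_{\e,\theta_1}\exp\big(-(\gamma-\e)(t^*-t)+C_0k|z-x|\big)\qquad\text{for }\theta\le\theta_1 .
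\end{equation}
At earlier times, \eqref{upper} and \eqref{har2} give
\begin{equation}\label{early}
\rho(t,z)\le Ce^{-c\sqrt T}\qquad\text{for }1\le t\le T/2+1,\ z\in\Omega_{1/8}.
\end{equation}

\subsection{The effect of competition before the arrival time}

\begin{lemma}\label{lemkill}
There is a finite function $\omega$ on $(-\infty,0]$, with $\omega(t)\to0$ as $t\to-\infty$, such that for every fixed $t\le0$, $y\in\R^d$ and $\theta\ge1$,
\[
v(t^*+t,x+y,\theta)\ge\big(e^{-\omega(t)}-o(1)\big)\,w(t^*+t,x+y,\theta)-o(1).
\]
\end{lemma}

\begin{proof}
We start the paths from $(t_1,x+y,\theta)$, where $t_1=t^*+t$. Put $a=\gamma/(4C_0)$, and fix $\eta\le1/16$ such that $\gamma\eta^{b-1}\ge16C_0$. By \eqref{Dup},
\begin{equation}\label{Dk}
\D(\ell)\ge(\ell/r)^b\gamma T-C\ge16C_0k\ell-C\qquad\text{for }0\le\ell\le\eta r .
\end{equation}
Let $F$ be the event that $L_{t_1-T/4}\le\eta r$, and that $L_s\le as/k$ for all integers $1\le s\le t_1-T/2$.

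\medskip\noindent\textbf{The killing on $F$.} We use $v\le w$, the bound \eqref{back} with $\e=\gamma/2$ and $\theta=1$, and \eqref{har2}. On $F$ they give, for large $r$,
\[
\rho(t_1-s,Y_s)\le Ce^{-c\sqrt{|t|+s}}\qquad\text{for }0\le s\le t_1-T/2-1 .
\]
When $|t|+s\le2$, this is just $\rho\le M$. The constants do not depend on $(t,y,\theta)$. With \eqref{early}, we obtain
\[
\int_0^{t_1-T/4}\rho(t_1-s,Y_s)\,ds\le\omega(t)+o(1),\qquad \omega(t)=C\int_{|t|}^\infty e^{-c\sqrt s}\,ds .
\]
We apply \eqref{FK} with $\sigma=t_1-T/4$ and use \eqref{wv}. This gives $v\ge e^{-\omega(t)-o(1)}\E[\mathcal W;F]$.

\medskip\noindent\textbf{The contribution of $F^c$.} By Lemma \ref{lemlate}, the event $\{L_{t_1-T/4}>\eta r\}$ contributes $o(w)$. By \eqref{long}, the union of the events $\{s^+>s+T/8\}$, over integers $s\le2T$, contributes $o(1)$. The rest of $F^c$ is covered by the events
\[
B_s=\{as/k<L_{s^+}\le\eta r,\ s^+\le s+T/8\},\qquad s\in\mathbb N,\quad1\le s\le t_1-T/2 .
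\]
On $B_s$ we have $T/3\le t_1-s^+\le t^*-1$, so \eqref{back} applies at the time $t_1-s^+$. Take $\e=\gamma/10$ in \eqref{back}, and use Lemma \ref{lemtail} with a parameter not larger than $\min\{\e,1/2\}$. By the Cauchy--Schwarz inequality, the contribution of $B_s$ is at most
\[
C\,\E\big[e^{\e s^++C_0kL_{s^+}};B_s\big]
\le Ce^{\e s}\Big(\sum_{as/k-1\le\ell\le\eta r}e^{2C_0k\ell+\e s-\D(\ell)/2}\Big)^{1/2}.
\]
For these $\ell$, \eqref{Dk} gives $2C_0k\ell-\D(\ell)/4\le-2C_0k\ell+C\le-\gamma s/2+C$. The contribution of $B_s$ is therefore at most
\[
Ce^{-\gamma s/10}\Big(\sum_{\ell\ge a/k-1}e^{-\D(\ell)/4}\Big)^{1/2}.
\]
The sum of these bounds over $s$ tends to zero, because $k\to0$.
\end{proof}

\subsection{Proof of Proposition \ref{propfront}}

Along a subsequence, $n(t^*+t,x+y,\theta)$ converges to an admissible solution $n_\infty$ defined for all $t\in\R$. Let $\rho_\infty$ be its total density. Lemma \ref{lemkill} at $(0,0,1)$ shows that $n_\infty\not\equiv0$. By uniqueness and the strong maximum principle, $n_\infty>0$ everywhere.

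Since $k\to0$, the bounds \eqref{back} and \eqref{har2} give
\[
P(t):=\sup_y\rho_\infty(t,y)\le Ce^{-c\sqrt{|t|}}\qquad\text{for }t\le0.
\]
In the same way, $v\le w$ and Lemmas \ref{lemflat} and \ref{lemkill} give
\[
g(t):=\sup_{y,y',\theta}\log\frac{n_\infty(t,y,\theta)}{n_\infty(t,y',\theta)}\le\omega(t)\qquad\text{for }t\le0 .
\]

We claim that $g\equiv0$. The oscillation of $\rho_\infty(t,\cdot)$ is at most $P(t)g(t)$. Comparing the Feynman--Kac formulas for $n_\infty$ and for its spatial translates, we get $g(t)\le g(t_1)+\int_{t_1}^tPg$ for $t_1<t$. Gronwall's lemma yields
\[
g(t)\le\omega(t_1)\exp\int_{-\infty}^tP .
\]
Letting $t_1\to-\infty$ proves the claim.

Thus $n_\infty$ does not depend on $y$. The function $\tilde n=n_\infty\exp\int_{-\infty}^t\rho_\infty$ is then a positive solution of $\partial_t\tilde n=\partial_{\theta\theta}\tilde n+(1-m)\tilde n$, and it is bounded in $L^2$ for $t\le0$. Expand it in the eigenfunctions of this operator. By boundedness, only the finitely many nonnegative eigenvalues can occur. The smallest one that occurs dominates as $t\to-\infty$, so its eigenfunction has one sign and is a multiple of $Q$. Hence $n_\infty=\rho_\infty(t)Q$ and $\rho_\infty'=\rho_\infty(\gamma-\rho_\infty)$. It follows that $\rho_\infty=N(\cdot-t_*)$ for some $t_*\in\R$.

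By \eqref{back}, \eqref{early} and \eqref{har2}, we have $\rho(t,x)\le Ce^{-c\sqrt{t^*-t}}+o(1)$ uniformly for $t\le t^*$. Hence $\tau(x)-t^*\to t_*$ along the subsequence. Every sequence has such a subsequence. This proves that $\tau(x)-t^*$ is bounded, that $\tau(x)\sim T$, and that the profile converges.

The convergence of the profile gives $\tau(x+y)\le\tau(x)+o(1)$. Exchanging the two points gives the opposite inequality. The last assertion follows from \eqref{upper}, \eqref{back} and $n\le Me^{-\theta}$. \qed

\section{The back of the front}\label{secback}

\subsection{Rigidity near the equilibrium}

The following lemma excludes stationary and oscillating spatial instabilities of $\gamma Q$. It is proved in Appendix B.

\begin{lemma}\label{lemlinear}
Let $\zeta$ satisfy $|\zeta|\le e^{-\theta}$, the Neumann condition, and
\begin{equation}\label{lin}
\partial_t\zeta=\theta\Delta\zeta+\partial_{\theta\theta}\zeta+(1-m-\gamma)\zeta-\gamma Q\int_1^\infty\zeta\,d\theta
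\qquad\text{for all }t\le0 .
\end{equation}
Then $\zeta\equiv0$.
\end{lemma}

\begin{proposition}\label{proprigid}
There is $\e_0>0$ with the following property. If an admissible solution is defined for all $t\le0$ and satisfies $|\rho-\gamma|\le\e_0$, then it equals $\gamma Q$.
\end{proposition}

\begin{proof}
Suppose that there are such solutions $n_i\not\equiv\gamma Q$, with $\sup|\rho_i-\gamma|\to0$. Let $\zeta_i$ be the multiple of $n_i-\gamma Q$ normalized by $\sup e^\theta|\zeta_i|=1$. It solves \eqref{lin} with the coefficient $1-m-\gamma$ replaced by $1-m-\rho_i$. The last term of this equation is bounded by $\gamma Q\le Ce^{-\theta}$.

Choose $\theta_2$ such that $m(\theta_2)\ge2C+3$. For $a\ge1/2$, the function $ae^{-\theta}$ is a supersolution for $\pm\zeta_i$ on $\{\theta\ge\theta_2\}$. We compare from an initial time tending to $-\infty$. The influence of that time decays exponentially, so
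\[
\sup_{\theta\ge\theta_2}e^\theta|\zeta_i|\le\max\Big\{\frac12,\ \sup_{\theta=\theta_2}e^\theta|\zeta_i|\Big\}.
\]
Hence $e^\theta|\zeta_i|\ge1/2$ at some point with $\theta\le\theta_2$. Translate this point to $t=0$, $x=0$, and pass to the limit by parabolic estimates. We obtain a nonzero solution of \eqref{lin} with $|\zeta|\le e^{-\theta}$, which contradicts Lemma \ref{lemlinear}.
\end{proof}

\subsection{Proof of Theorem \ref{thmshape}}

Call a point $(t,x)$ \emph{good} if $|\rho(t,x)-\gamma|\le\e_0$. There is $R\ge1$ such that, for $t\ge R+1$,
\begin{equation}\label{step}
[t-R,t]\times B(x,R)\text{ is good}\quad\Longrightarrow\quad(t+1,x)\text{ is good}.
\end{equation}
Otherwise, let $R\to\infty$ and translate. We obtain an admissible solution that is good for $t\le0$, but satisfies $|\rho(1,0)-\gamma|\ge\e_0$. By Proposition \ref{proprigid} and uniqueness, this solution is $\gamma Q$, a contradiction.

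Choose $L\ge1$ with $N(L)\ge\gamma-\e_0/2$. By Proposition \ref{propfront}, there is $r_0$ such that two properties hold for $|x|\ge r_0$:
\begin{itemize}
\item the point $(t,x)$ is good when $L\le t-\tau(x)\le L+R+3$;
\item $|\tau(x')-\tau(x)|\le1$ when $|x'-x|\le R$.
\end{itemize}
Set
\[
\mathcal G=\{(t,x):\ t\ge\tau(x)+L,\ |x|\ge r_0+Rt\}.
\]
If $(t,x)\in\mathcal G$ and $t\ge\tau(x)+L+R+3$, then $[t-1-R,t-1]\times B(x,R)\subset\mathcal G$. By \eqref{step} and induction on the integer part of $t$, every point of $\mathcal G$ is good.

Let $c_0=R+1$, and take any sequences $t_i\to\infty$ and $|x_i|\ge c_0t_i$. We may assume that $t_i-\tau(x_i)$ has a limit in $[-\infty,\infty]$. If this limit is finite or $-\infty$, Proposition \ref{propfront} gives
\[
\sup_\theta\big|n(t_i,x_i,\theta)-N(t_i-\tau(x_i))Q(\theta)\big|\to0 .
\]
If it is $+\infty$, then for each fixed $(t,y)$ the point $(t_i+t,x_i+y)$ lies in $\mathcal G$ for large $i$. Every limit of the translates of $n$ is then good everywhere, and equals $\gamma Q$ by Proposition \ref{proprigid}. So the same conclusion holds, which proves the uniform convergence.

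Finally, if $c_0t\le|x|\le(1-\e)\X(t)$, then $t-\tau(x)\to\infty$ uniformly, by \eqref{Dlow}. This gives the last assertion. \qed

\section*{Appendix A -- Proof of Lemma \ref{lemtail}}
\addcontentsline{toc}{section}{Appendix A -- Proof of Lemma \ref{lemtail}}

\noindent\textbf{The return time.} Let $\psi>0$ be smooth, with $\psi'(1)=0$ and $\psi=e^\theta$ for $\theta\ge2$. By \eqref{q}, $\mathcal L\psi\le C-\psi$, so $\sup_s\E_\theta\psi(\Theta_s)\le C$ for $\theta\le\theta_1$. If $\theta_1$ is large, then $\mathcal L\psi\le-A\psi$ on $[\theta_1,\infty)$. Optional stopping gives $\E_\theta e^{A(s^+-s)}\le1+\E_\theta\psi(\Theta_s)\le C$.

\medskip\noindent\textbf{Two supersolutions.} We fix a large $\theta_2$, depending on $\e$, and let $\theta_1\ge\theta_2$. For a large integer $R>\theta_1$, set
\[
\kappa^2=\frac{m(R+1)}{R+1},\qquad k=(1-\e)\kappa,\qquad \nu=\sqrt{(1-\e)m}.
\]
By \eqref{H1}, $\nu^2-k^2\theta\ge\e\nu^2$ on $[\theta_2,R+1]$. On this interval define
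\[
g_\pm=\nu\pm\sqrt{\nu^2-k^2\theta}.
\]
These correspond to the two branches of \eqref{HJ}. Since $0\le m'\le m/\theta$ and $g_+g_-=k^2\theta$, we have $|g_\pm'|\le C_\e g_\pm/\theta$. By \eqref{q}, $q-\nu\to\infty$. For large $\theta_2$ it follows that
\[
g_\pm'+g_\pm^2-2qg_\pm+k^2\theta=g_\pm'-2(q-\nu)g_\pm\le0\qquad\text{on }[\theta_2,R+1].
\]

Extend $g_\pm$ to nonnegative $C^1$ functions on $[1,R+1]$ that vanish at $1$. We can do so with $C^1$ norms on $[1,\theta_2]$ at most $C$ for $g_+$, and at most $Ck^2$ for $g_-$. Put $\phi_\pm(\theta)=\int_1^\theta g_\pm$.

There are $\delta>0$ and $R_0>\theta_1$ such that, for all $R\ge R_0$, both $\psi=e^{\phi_-}$ and $\psi=e^{\phi_-}+\delta e^{\phi_+}$ satisfy
\[
(\mathcal L+k^2\theta)\psi\le\e\,\mathbf 1_{[1,\theta_2]}\,\psi\quad\text{on }[1,R+1],\qquad\psi'(1)=0 .
\]
Indeed, on $[1,\theta_2]$ the left-hand side is at most $C(k^2+\delta)$, while $\psi\ge1$ and $k\to0$ as $R\to\infty$.

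Let $I_s$ be the time spent by $\Theta$ in $[1,\theta_2]$ before time $s$, and let $T_R$ be the hitting time of $R$. Then $\psi(\Theta_s)e^{k^2J_s-\e I_s}$ is a supermartingale until $T_{R+1}$. Note that $I_{s^+}\le s$. We use the second function until $T_R$, and the first one afterwards. This gives, uniformly in $R$,
\begin{equation}\label{mgf}
\E_\theta\big[e^{k^2J_{s^+}};\ T_R\le s^+<T_{R+1}\big]\le Ce^{\e s+\phi_-(R)-\phi_+(R)} .
\end{equation}

By concavity of the square root,
\[
\sqrt{\nu^2-k^2\theta}\ge(1-\e)^{1/2}\big[(1-\e)\sqrt{m-\kappa^2\theta}+\e\sqrt m\,\big].
\]
Moreover, $m-\kappa^2\theta$ is at most $\kappa^2$ on $[R,R+1]$, and nonpositive beyond $R+1$. Therefore
\begin{equation}\label{phi}
\phi_+(R)-\phi_-(R)\ge2(1-\e)^{3/2}S(\kappa)+cR-C .
\end{equation}

\medskip\noindent\textbf{The displacement.} Given $\Theta$, the Gaussian maximal inequality yields
\[
\PP(L_{s^+}\ge r\mid\Theta)\le C_\e\,e^{-(1-\e)r^2/4J_{s^+}}\le C_\e\,e^{k^2J_{s^+}-(1-\e)^{3/2}\kappa r}.
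\]
Combining this with \eqref{mgf}, \eqref{phi} and $\kappa r+2S(\kappa)\ge\D(r)$, we obtain
\[
\PP_\theta\big(L_{s^+}\ge r,\ T_R\le s^+<T_{R+1}\big)\le Ce^{\e s-(1-\e)^{3/2}\D(r)-cR}.
\]
We sum over $R\ge R_0$. On the remaining event $\{s^+<T_{R_0}\}$, we use only $\psi=e^{\phi_-}$ with $R=R_0$. This gives the bound $Ce^{\e s-cr}\le Ce^{\e s-\D(r)}$, since $\D(r)=o(r)$. Renaming $\e$ completes the proof. \qed

\section*{Appendix B -- Proof of Lemma \ref{lemlinear}}
\addcontentsline{toc}{section}{Appendix B -- Proof of Lemma \ref{lemlinear}}

Let $\sigma=\int_1^\infty\zeta\,d\theta$. The Feynman--Kac formula gives, for $s>0$,
\begin{equation}\label{duh}
\frac\zeta Q(t,x,\theta)=\E_{x,\theta}\Big[\frac\zeta Q(t-s,Y_s,\Theta_s)\Big]-\gamma\int_0^s\E_{x,\theta}\,\sigma(t-s',Y_{s'})\,ds' .
\end{equation}
Let $\varphi$ be a function of $x$ whose Fourier transform is smooth and compactly supported in $\R^d\setminus\{0\}$. Then $\varphi$ is the bilaplacian of a Schwartz function, so
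\[
\|\varphi*G(j,\cdot)\|_{L^1}\le C(1+j)^{-2}.
\]

We convolve \eqref{duh} with $\varphi$. Since $J_s\ge s$, the first term on the right is at most
\[
C(1+s)^{-2}\,\E_\theta\big[e^{-\Theta_s}/Q(\Theta_s)\big].
\]
For fixed $\theta$, this expectation is bounded in $s\ge1$. Indeed, $e^{-\theta}/Q$ belongs to $L^2(Q^2d\theta)$, the semigroup of $\mathcal L$ is a contraction on this space, and local parabolic estimates apply. Letting $s\to\infty$, we obtain
\begin{equation}\label{zeta}
\varphi*\zeta(t,\cdot,\theta)=-\gamma Q(\theta)\int_0^\infty\E_\theta\big[G(J_s,\cdot)\big]*\varphi*\sigma(t-s,\cdot)\,ds .
\end{equation}

Choose $\tilde\varphi$ in the same class as $\varphi$, with Fourier transform $h\ge0$ equal to $1$ on the support of $\hat\varphi$. Put
\[
K(s,\cdot)=\tilde\varphi*\int_1^\infty Q(\theta)\,\E_\theta\big[G(J_s,\cdot)\big]\,d\theta,\qquad K\in L^1(\R_+\times\R^d).
\]
Integrating \eqref{zeta} in $\theta$ shows that the bounded function $f=\varphi*\sigma$ solves $f+\gamma K\star f=0$ for $t\le0$. Here $\star$ denotes convolution in time and space.

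We use the Paley--Wiener--Gelfand theorem \cite{GRS}, in the following form. Let $K\in L^1(\R_+\times\R^d)$, and let $\hat K(\lambda,\xi)$ be its Laplace transform in time and Fourier transform in space. If $1+\gamma\hat K(\lambda,\xi)\ne0$ for all $\operatorname{Re}\lambda\ge0$ and $\xi\in\R^d$, then $\delta_0+\gamma K$ has a convolution inverse in $\delta_0+L^1(\R_+\times\R^d)$.

In our case $\hat K$ vanishes near $\xi=0$. For $\xi\ne0$ and $\lambda=\lambda_1+i\lambda_2$,
\[
\hat K(\lambda,\xi)=h(\xi)\int_0^\infty e^{-i\lambda_2s}\,\Phi(s)\,ds,\qquad
\Phi(s)=e^{-\lambda_1s}\int_1^\infty Q(\theta)\,\E_\theta e^{-|\xi|^2J_s}\,d\theta .
\]
Since $J_s$ is increasing and $J_s\ge s$, the function $\Phi$ is integrable and decreases strictly to zero. If $\lambda_2=0$, the integral is positive. If $\lambda_2\ne0$, it is not real, because
\[
\int_0^\infty\Phi(s)\sin(\lambda_2s)\,ds=\frac1{\lambda_2}\int_0^\infty\big(1-\cos\lambda_2s\big)\big(-\Phi'(s)\big)\,ds\ne0 .
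\]
Thus $\hat K$ never takes a negative real value, and the theorem applies. The inverse is supported in nonnegative times, so $f=0$ for $t\le0$.

By \eqref{zeta}, $\varphi*\zeta=0$ for every such $\varphi$. The bounded function $\zeta(t,\cdot,\theta)$ therefore has its Fourier transform supported at the origin, and it is constant in $x$.

Finally, let $(\gamma_i,Q_i)$ be any eigenpair of $\partial_{\theta\theta}+1-m$ other than the principal one. The coefficient $a_i=\int\zeta Q_i\,d\theta$ solves $a_i'=(\gamma_i-\gamma)a_i$ and is bounded for $t\le0$. Since $\gamma_i<\gamma$, it vanishes. Hence $\zeta=\sigma(t)Q$ with $\sigma'=-\gamma\sigma$, and boundedness forces $\sigma=0$. \qed

\end{document}
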